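\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title{\bf\large Nonlinear and linear entanglement witnesses from higher order feasible regions: dimension dependence of the detection error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Entanglement witnesses for $d_A\times d_B$ systems are obtained by convex optimization over single particle feasible regions of orders $N_A$ and $N_B$. Order $(2,2)$ contains the witnesses of Jafarizadeh, Heshmati and Aghayar, and the general order is the two-sided test of Doherty, Parrilo and Spedalieri. We prove that every state at trace norm distance more than $C\log^2(d_A+d_B)\,(d_Ad_B/N_AN_B)^2$ from the separable states is detected. The best previous bound with this decay has $d_A+d_B$ in place of the squared logarithm. For two qudits and $N_A,N_B\geqslant d$, we show that some states at distance $c\,d^3/(N_AN_B)^2$ are not detected. When only the first region is refined, the worst error over all $d_B$ is exactly of order $\min\{1,d_A^2/N_A^2\}$.
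\end{abstract}

\noindent{\bf Keywords:} entanglement witnesses, feasible regions, sums of squares\\
{\bf PACS number(s): 03.67.Mn, 03.65.Ud}

\section*{Introduction}

Teleportation, dense coding and many cryptographic protocols consume entanglement \cite{Review}, so the parties who run them need a way to certify it. The standard certificate is an entanglement witness (EW), an observable whose mean is nonnegative on separable states and negative on the state at hand \cite{HHH,Terhal}. Every entangled state has one. The difficulty lies in finding it and in proving its nonnegativity.

Convex optimization handles both tasks once the exact nonnegativity condition is replaced by a tractable one. Jafarizadeh, Heshmati and Aghayar \cite{JHA} enclosed the states of each particle in a ball, the single particle feasible region (FR), and solved the resulting problem in closed form. Their two operator sets give the correlation matrix criterion \cite{dV} and the realignment criterion \cite{Rudolph,ChenWu}, which have since been refined \cite{Zhang,SSC}. As they point out, the method misses some entangled states. In fact every semidefinite test of fixed size does, except in $2\times2$ and $2\times3$ \cite{Fawzi}.

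Refining the two FRs to orders $N_A,N_B$ gives the complete hierarchy of Doherty, Parrilo and Spedalieri (DPS) \cite{DPS04,DPS05}. Its quality is measured by $\Delta_{N_A,N_B}$, the largest trace norm distance of an undetected state from the separable states. Navascu\'es, Owari and Plenio proved $\Delta_{N,1}=O(d_A^2/N^2)$ and asked whether this is optimal \cite{NOP}; see also \cite{FF}. Jeronimo, Wu and Xu obtained $\Delta_{N_A,N_B}^2\leqslant\min\{d_A,d_B\}/(N_AN_B)$ \cite{JWX}. Following the discovery of fourth order convergence for sums of squares \cite{Blom,ZG}, Zeiss and Berta \cite{ZB} recently settled the dependence on the orders. Whenever $d_A,d_B\geqslant2$ and $d_Ad_B>6$,
\[
\frac{c}{(N_AN_B)^2}\leqslant\Delta_{N_A,N_B}\leqslant C\,(d_A+d_B)\,\frac{d_A^2d_B^2}{(N_AN_B)^2}.
\]
This leaves the dependence on the dimensions wide open.

In this article we improve both inequalities. For $d_A=d_B=d$ and $N_A=N_B=N\geqslant d$ the bounds on $\Delta_{N,N}$ compare as follows, up to absolute constants.
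\begin{center}
\begin{tabular}{|l|c|c|}\hline
 & upper bound & lower bound\\\hline
Navascu\'es, Owari, Plenio \cite{NOP} & $d^2/N^2$ & \\
Jeronimo, Wu, Xu \cite{JWX} & $\sqrt d/N$ & \\
Zeiss, Berta \cite{ZB} & $d^5/N^4$ & $1/N^4$\\
Theorems \ref{upper} and \ref{two} & $d^4\log^2 d/N^4$ & $d^3/N^4$\\\hline
\end{tabular}
\end{center}
Our upper bound is the smallest of the four once $N\geqslant Cd^{7/6}\log^{2/3}d$. We also prove that the one-sided bound of \cite{NOP} is optimal jointly in $d_A$ and $N$ (Theorem \ref{one}). Its optimality in $N$ alone is due to \cite{ZB}.

Section 1 fixes the notation for witnesses, and section 2 introduces the higher order FR. Section 3 describes the two optimization steps and states the upper bound. Section 4 gives the examples behind the lower bounds, and section 5 returns to the qudit Choi states of \cite{JHA}. The longer proofs are in the appendices. Throughout, $c$ and $C$ are positive absolute constants that may change from line to line.

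\section{Entanglement witness}

Let $d_A,d_B\geqslant2$. A state on $\C^{d_A}\otimes\C^{d_B}$ is separable if it is a mixture of product states, and we put
\begin{equation}
D(\rho)=\min_{\sigma\ \mathrm{separable}}\|\rho-\sigma\|_1 .
\end{equation}
To a Hermitian operator $W$ we attach the form $w(a,b)=\langle a\otimes b|W|a\otimes b\rangle$. The operator is \emph{block positive} if $w\geqslant0$, and it is an EW if in addition $\Tr(W\rho)<0$ for some state $\rho$. We write $\|W\|$ for the operator norm and $|\cdot|$ for the Euclidean norm.

The operators used in \cite{JHA} are
\begin{equation}\label{JHAW}
W=I+\sum_{i,j}A_{ij}\,O_i\otimes O'_j,\qquad A^tA\leqslant I .
\end{equation}
For both of their operator sets, the coordinates $P_i=\langle a|O_i|a\rangle$ and $P'_j=\langle b|O'_j|b\rangle$ of unit vectors satisfy $|P|=|P'|=1$.

\section{Single particle FR}

Let $\mathcal P_N$ be the space of real polynomials that are homogeneous of degree $N$ in the real and imaginary parts of $a\in\C^d$. An average over pure states is a linear functional on $\mathcal P_{2N}$ that equals $1$ on $|a|^{2N}$ and is nonnegative on squares of elements of $\mathcal P_N$. We call the set of all functionals with these two properties the \emph{single particle FR of order $N$}. At order $2$ the Cauchy--Schwarz inequality gives $\sum_i\langle P_i\rangle^2\leqslant\langle\sum_iP_i^2\rangle=1$, which is the ball of \cite{JHA}.

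We need two facts about a single particle, both proved in Appendix A. The first says that order $N$ can localize a state within an angle of order $d/N$. In its applications $\xi=1-|\langle u|a\rangle|^2$ for a reference state $u$. Kernels built from Jacobi polynomials go back to \cite{NOP}.

\begin{lemma}\label{kernel}
Let $d\geqslant2$, $k=d-1$ and $N\geqslant20d$. There is a real polynomial $\chi$ of degree $\lfloor N/2\rfloor-k-2$ such that the probability measure $d\nu\propto\xi^{2k-1}(1-\xi)^{k+3}\chi(\xi)^2d\xi$ on $[0,1]$ satisfies
\[
\int\xi\,d\nu\leqslant\Big(\frac{13d}{N}\Big)^2,\qquad \int\frac{\xi^2}{1-\xi}\,d\nu\leqslant2\Big(\frac{13d}{N}\Big)^4 .
\]
\end{lemma}

The second says that a norm inequality becomes a sum of squares (SOS), with a loss of only a factor $2$, after multiplication by a power comparable to the dimension. It is an instance of the averaging method of Reznick \cite{Reznick}.

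\begin{lemma}\label{mult}
Let $k\geqslant1$ and let $B:\R^{2k}\times\R^m\to\R^q$ be bilinear with $|B(\alpha,h)|\leqslant|\alpha||h|$. Then
\[
|\alpha|^{2k}\big(2|\alpha|^2|h|^2-|B(\alpha,h)|^2\big)
\]
is a sum of squares of polynomials of degree $k+1$ in $\alpha$ and degree $1$ in $h$.
\end{lemma}

\section{Convex optimization formalism for bipartite systems}

As in \cite{JHA} there are two steps. The first selects operators whose block positivity can be certified, and the second optimizes over them for a given state.

\subsection{First step, the nonnegativity conditions}

Let $\cW_{N_A,N_B}$ be the set of Hermitian $W$ whose form $w$ agrees, on unit vectors, with a sum of squares of elements of $\mathcal P_{N_A}\otimes\mathcal P_{N_B}$. This is a closed convex cone of block positive operators, and membership is a semidefinite constraint. It contains all positive operators. It grows with each order, because $|a|^2$ and $|b|^2$ are sums of squares.

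For the operators (\ref{JHAW}) and unit vectors we have
\begin{equation}
w=\tfrac12|P+AP'|^2+\tfrac12P'^t(I-A^tA)P' .
\end{equation}
Replacing $P$ by $|b|^2P$ and $P'$ by $|a|^2P'$ shows that all of them lie in $\cW_{2,2}$.

Let $\eps_{N_A,N_B}$ be the least $\eps\geqslant0$ such that $W+\eps I\in\cW_{N_A,N_B}$ for every block positive $W$ with $\|W\|\leqslant1$. It is at most $1$ and does not increase with the orders. It does not decrease with the dimensions, since $W$ can be extended by zero and a certificate can be restricted to subspaces. Our main result is the following.

\begin{theorem}\label{upper}
For all $d_A,d_B\geqslant2$ and $N_A,N_B\geqslant1$,
\begin{equation}\label{main}
\eps_{N_A,N_B}\leqslant C\log^2(d_A+d_B)\,\frac{d_A^2\,d_B^2}{N_A^2\,N_B^2}.
\end{equation}
\end{theorem}

The proof, in Appendix B, certifies $w$ near each product vector and then averages the certificates. This plan is that of Zhao and Gan \cite{ZG}, and the rescaling that makes the two rates multiply is that of Zeiss and Berta \cite{ZB}. Their local step adds a multiple of $|z|^4$ to a nonnegative quartic to make it an SOS, in the spirit of \cite{FP}. The multiple in \cite{ZB} is proportional to the number of variables. We reduce it to a squared logarithm by allowing a multiplier, and the degree of this multiplier is small enough for Lemma \ref{kernel} to absorb.

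\begin{lemma}\label{local}
Let $k_A,k_B\geqslant1$, $z=(\alpha,\beta)\in\R^{2k_A}\times\R^{2k_B}$ and $m=2k_A+2k_B$. Let $p(z)\geqslant0$ be a polynomial of degree at most four whose quartic part $p_4$ is such that $|z|^4\pm p_4$ are both SOS. Put $K=340(9\lceil\log_2m\rceil+5)^2$. Then
\[
|\alpha|^{2k_A}|\beta|^{2k_B}\big(p(z)+K|z|^4\big)
\]
is a sum of squares of polynomials of degree at most $k_A+2$ in $\alpha$ and $k_B+2$ in $\beta$.
\end{lemma}

The hard term is the cubic one. Nonnegativity bounds it pointwise in terms of the quadratic term, whose eigenvalues may have very different sizes. The next lemma turns such a bound into a factorization. Its proof uses the bisection device of the Rademacher--Menshov theorem \cite{KS}.

\begin{lemma}\label{divide}
Let $R$ be a positive definite $m\times m$ matrix and $T$ a real cubic form with $|T(h)|\leqslant|h|^2|Rh|$ on $\R^m$. There is a homogeneous quadratic map $\Phi:\R^m\to\R^m$ with
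\[
T(h)=\langle Rh,\Phi(h)\rangle,\qquad|\Phi(h)|\leqslant(9\lceil\log_2m\rceil+5)\,|h|^2 .
\]
\end{lemma}

\subsection{Second step, the detection condition}

For a given state $\rho$ consider the semidefinite program
\begin{equation}\label{sdp}
E(\rho)=\max\{-\Tr(W\rho):\ W\in\cW_{N_A,N_B},\ -I\leqslant W\leqslant I\}.
\end{equation}
The function $E$ is convex and vanishes on separable states, so it is a nonlinear EW. We say that $\rho$ is \emph{detected} if $E(\rho)>0$, in which case a maximizer is a linear EW for $\rho$. With $\eps=\eps_{N_A,N_B}$ we have
\begin{equation}\label{sandwich}
E(\rho)\leqslant D(\rho)\leqslant2(1+\eps)E(\rho)+2\eps .
\end{equation}
The first inequality follows from $-\Tr(W\rho)\leqslant\Tr W(\sigma-\rho)$ for separable $\sigma$. For the second, the minimax theorem gives $X$ with $\|X\|\leqslant1$ and $D(\rho)=x_0-\Tr(X\rho)$, where $x_0$ is the minimum of $\Tr(X\sigma)$ over separable $\sigma$. Then $W=(X-x_0I)/2$ is block positive with norm at most one, so $(W+\eps I)/(1+\eps)$ is feasible in (\ref{sdp}).

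Let $\Delta_{N_A,N_B}$ be the maximum of $D(\rho)$ over undetected states. Then
\begin{equation}\label{equiv}
\eps_{N_A,N_B}\leqslant\Delta_{N_A,N_B}\leqslant2\eps_{N_A,N_B}.
\end{equation}
The right inequality follows from (\ref{sandwich}). For the left one, suppose that $W$ is block positive, $\|W\|\leqslant1$ and $W+\eps'I\notin\cW_{N_A,N_B}$. A separating functional is nonnegative on positive operators, so after normalization it is an undetected state $\rho$ with $\Tr(W\rho)<-\eps'$. Hence $D(\rho)>\eps'$.

By Theorem \ref{upper}, every state with $D(\rho)$ larger than twice the right side of (\ref{main}) is therefore detected. The undetected states are exactly those with a Bose symmetric extension to $N_A$ and $N_B$ copies that has positive partial transpose (PPT) across every cut \cite[Corollary 2]{ZB}. So $\Delta_{N_A,N_B}$ is the quantity discussed in the introduction.

\section{Examples of witnesses that need a high order}

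Both examples are built from systems of parity equations that are far from satisfiable but cannot be refuted by squares of low degree \cite{Grigoriev,Schoenebeck}. Such systems were first used against the DPS test in \cite{HNW}, and local filtering of a witness was used for the lower bound in \cite{ZB}. Here we filter a witness that already needs order proportional to its dimension. This makes the gap persist, with the right power of the dimension attached, at all higher orders.

Appendix C provides absolute constants $D_0,n_0$ and, for each $n\geqslant n_0$, a system $\mathcal S$ of equations $x_ix_jx_l=\sigma$ in the signs $x_1,\dots,x_n$. Each variable occurs in at most $D_0$ equations, and every choice of signs violates at least $n$ of them. Below, $a=(a_0,\dots,a_n)\in\C^{n+1}$.

\medskip\noindent{\bf A. Two qudits}

For $b\in\C^{n+1}$ consider the positive operator with form
\begin{equation}\label{exA}
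w_1(a,b)=\sum_{i=1}^n\sum_{s=\pm1}\Big|\frac{a_0}{\sqrt n}+sa_i\Big|^2\Big|\frac{b_0}{\sqrt n}-sb_i\Big|^2+\sum_{(i,j,l,\sigma)\in\mathcal S}\Big|a_ib_j-\frac{\sigma a_lb_0}{\sqrt n}\Big|^2 .
\end{equation}
The first sum forces $a$ and $b$ to encode the same signs, and the second tests the equations. Subtracting a multiple of $|a_0b_0|^2/n$ leaves the form nonnegative, and filtering the result gives the following bound.

\begin{theorem}\label{two}
If $n\geqslant n_0$, $d_A,d_B>n$ and $N_A,N_B\geqslant n$, then
\[
\eps_{N_A,N_B}\geqslant c\,\frac{n^3}{N_A^2N_B^2}.
\]
\end{theorem}

For large $d$ and $\eps<c/d$, Theorems \ref{upper} and \ref{two} place the least $N$ with $\Delta_{N,N}\leqslant\eps$ in a $d\times d$ system between $c\,d^{3/4}\eps^{-1/4}$ and $Cd\sqrt{\log d}\;\eps^{-1/4}$.

\medskip\noindent{\bf B. A qudit and $n$ qubits}

Example A loses a factor $n$ because each test sees only a small part of the state. This loss disappears if the second party holds one qubit for each variable. Fix a small constant $\zeta>0$ and let $Q^s_i$ project qubit $i$ onto the orthogonal complement of $|0\rangle+s\zeta|1\rangle$. For $e=(i,j,l,\sigma)\in\mathcal S$ let $R_e$ project qubits $i,j,l$ onto $|111\rangle-\sigma\zeta^3|000\rangle$. Define a positive operator $W_1$ by
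\begin{equation}\label{exB}
\langle a|W_1|a\rangle=\sum_{i=1}^n\sum_{s=\pm1}\Big|\frac{a_0}{\sqrt n}+sa_i\Big|^2Q_i^s+\frac{|a_0|^2}{n}\sum_{e\in\mathcal S}R_e .
\end{equation}
Now a constant multiple of $|a_0|^2I$ can be subtracted.

\begin{theorem}\label{one}
If $n\geqslant n_0$, $d_A>n$, $d_B\geqslant2^n$ and $N\geqslant n$, then $\eps_{N,1}\geqslant c\,n^2/N^2$. Consequently, for all $d_A\geqslant2$ and $N\geqslant1$,
\begin{equation}\label{sharp}
c\min\Big\{1,\frac{d_A^2}{N^2}\Big\}\leqslant\sup_{d_B}\Delta_{N,1}\leqslant C\min\Big\{1,\frac{d_A^2}{N^2}\Big\}.
\end{equation}
\end{theorem}

The upper bound in (\ref{sharp}) is that of \cite{NOP}. Theorems \ref{two} and \ref{one} are proved in Appendix C.

\section{Generalized qudit Choi states}

As an illustration, consider the family treated in \cite{JHA},
\begin{equation}
\rho=p\,|\psi\rangle\langle\psi|+\frac{1-p}{d}\sum_{k=1}^{d-1}\mu_k\sum_{i}|i,i+k\rangle\langle i,i+k|,\qquad|\psi\rangle=\frac1{\sqrt d}\sum_i|ii\rangle ,
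\end{equation}
where $\mu$ is a probability vector and indices are taken modulo $d$. Chru\'sci\'nski and Kossakowski showed that $\rho$ is separable exactly when $p\leqslant(1-p)\min_k\mu_k$ \cite{CK}. The criterion of \cite{JHA} reaches this boundary for $d=3$ but not for $d=4$. For instance, $p=2/11$ and $\mu=(1,4,4)/9$ give an entangled PPT state whose realignment norm is $(36+2\sqrt{13})/44<1$.

The boundary is described by the known Choi type witnesses
\[
W_k=(d-1)\sum_i|ii\rangle\langle ii|+\sum_i|i,i+k\rangle\langle i,i+k|-d\,|\psi\rangle\langle\psi| .
\]
By the Cauchy--Schwarz inequality, their block positivity reduces to $\sum_i(d-1+t_i)^{-1}\leqslant1$ for positive $t_i$ with product one. This holds because
\[
\sum_i\frac{t_i}{d-1+t_i}\geqslant\frac{(\sum_i\sqrt{t_i})^2}{d(d-1)+\sum_it_i}\geqslant1 .
\]
We have $\|W_k\|=d-1$ and $\Tr(W_k\rho)=(1-p)\mu_k-p$. Theorem \ref{upper} thus shows that order $(N,N)$ detects every state of the family with
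\begin{equation}
p-(1-p)\min_k\mu_k>C\,\frac{d^5\log^2d}{N^4}.
\end{equation}

\section*{Summary and conclusion}

We have bounded the error of the witnesses obtained from single particle FRs of higher order. Up to a squared logarithm, the two-sided error is at most the product of the one-sided bounds $d_A^2/N_A^2$ and $d_B^2/N_B^2$, dimension factors included. The one-sided bound is itself optimal. For two qudits, the quantity $N^4\Delta_{N,N}$ with $N\geqslant d$ is now known to lie between $cd^3$ and $Cd^4\log^2d$, where the previous range was from $c$ to $Cd^5$.

Several limitations remain. The two-sided bounds still differ by a factor $d\log^2d$, and we do not know whether the logarithm is needed. Example B uses an exponentially large second system. Our absolute constants are large, so the gain over \cite{ZB} is asymptotic in the dimension. Finally, the closed form solution of \cite{JHA} is replaced by a semidefinite program.

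\appendix
\section*{Appendix A}
\setcounter{equation}{0}\renewcommand{\theequation}{A-\arabic{equation}}

\noindent{\bf a). Proving Lemma \ref{kernel}}

Put $J=\lfloor N/2\rfloor-k$ and $\omega(\xi)=\xi^{2k-1}(1-\xi)^{k+2}$. Let $\xi_1<\dots<\xi_J$ be the zeros of the orthogonal polynomial of degree $J$ for $\omega$ on $[0,1]$, and take $\chi=\prod_{i\geqslant3}(\xi-\xi_i)$. Gauss quadrature at these nodes has positive weights and is exact up to degree $2J-1$. Only $\xi_1$ and $\xi_2$ contribute to integrals containing $\chi^2$, so
\begin{equation}\label{quad}
\int\xi\,d\nu=\frac{\int\xi(1-\xi)\chi^2\omega}{\int(1-\xi)\chi^2\omega}\leqslant\xi_2,\qquad
\int\frac{\xi^2}{1-\xi}\,d\nu=\frac{\int\xi^2\chi^2\omega}{\int(1-\xi)\chi^2\omega}\leqslant\frac{\xi_2^2}{1-\xi_2}.
\end{equation}

The orthogonal polynomial is the Jacobi polynomial $P_J^{(r,s)}(1-2\xi)$ with $r=2k-1$ and $s=k+2$, both at most $2d$. Write $\xi=\sin^2\phi$. By \cite[(4.24.2)]{Szego}, the function $U=(\sin\phi)^{r+1/2}(\cos\phi)^{s+1/2}P_J^{(r,s)}(\cos2\phi)$ satisfies
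\[
U''+\Big[(2J+r+s+1)^2-\frac{r^2-1/4}{\sin^2\phi}-\frac{s^2-1/4}{\cos^2\phi}\Big]U=0,
\]
and $2J+r+s+1\geqslant N$. On the interval $8d/N\leqslant\phi\leqslant(8d+9)/N$ we have $\phi\leqslant13d/N\leqslant0.65$, hence $\sin\phi\geqslant4d/N$ and $\cos\phi\geqslant1/2$. The bracket is therefore at least $N^2-N^2/4-16d^2\geqslant N^2/2$.

By Sturm comparison, each closed subinterval of length $\pi\sqrt2/N$ contains a zero of $U$. Since $2\pi\sqrt2<9$, the interval contains two zeros. Thus $\xi_2\leqslant(13d/N)^2<1/2$, and (\ref{quad}) gives the lemma.\hfill$\square$

\medskip\noindent{\bf b). Proving Lemma \ref{mult}}

For a standard Gaussian vector $g\in\R^{2k}$, rotation invariance gives
\[
\mathbb E\big[\langle g,\alpha\rangle^{2k}g_ig_j\big]=(2k-1)!!\,\big(|\alpha|^{2k}\delta_{ij}+2k|\alpha|^{2k-2}\alpha_i\alpha_j\big).
\]
It follows that
\begin{multline*}
2k|\alpha|^{2k}\big(2|\alpha|^2|h|^2-|B(\alpha,h)|^2\big)=|\alpha|^{2k+2}\sum_i|B(e_i,h)|^2\\
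+\frac{|\alpha|^2}{(2k-1)!!}\,\mathbb E\Big[\langle g,\alpha\rangle^{2k}\big(|g|^2|h|^2-|B(g,h)|^2\big)\Big].
\end{multline*}
For each $g$, the last factor is a nonnegative quadratic form in $h$, hence an SOS. An average of sums of squares of the stated degrees is again one.\hfill$\square$

\section*{Appendix B}
\setcounter{equation}{0}\renewcommand{\theequation}{B-\arabic{equation}}

\noindent{\bf a). Proving Lemma \ref{divide}}

Choose an orthonormal basis in which $R=\operatorname{diag}(r_1,\dots,r_m)$ with $r_1\leqslant\dots\leqslant r_m$. Let $T(x,y,z)$ be the symmetric trilinear form of $T$. With independent uniform signs $s_i$,
\[
6\,T(x,y,z)=\mathbb E\big[s_1s_2s_3\,T(s_1x+s_2y+s_3z)\big].
\]
For unit vectors, $\mathbb E|s_1x+s_2y+s_3z|^2=3$, and so $|T(x,y,z)|\leqslant\frac12(|Rx|+|Ry|+|Rz|)$.

Suppose that $x$ is supported on indices $\geqslant j$, and $y,z$ on indices $\leqslant j$. For unit vectors we then have $|Ry|,|Rz|\leqslant r_j\leqslant|Rx|$, so in general $|T(x,y,z)|\leqslant\frac32|Rx||y||z|$. Maximizing over $x$ gives
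\begin{equation}\label{block}
\sum_{i\geqslant j}r_i^{-2}\,T(e_i,y,z)^2\leqslant\tfrac94|y|^2|z|^2\qquad\text{for $y,z$ supported on indices $\leqslant j$.}
\end{equation}

Let $h_{<i}$ be the part of $h$ on indices below $i$. Summing the differences $T(h_{<i}+h_ie_i)-T(h_{<i})$ gives $T(h)=\langle Rh,3\Phi'(h)+\Phi''(h)\rangle$, where
\[
\Phi'_i=r_i^{-1}T(e_i,h_{<i},h_{<i}),\qquad\Phi''_i=r_i^{-1}h_i\,T(e_i,e_i,3h_{<i}+h_ie_i).
\]
By (\ref{block}), $|\Phi''_i|\leqslant\frac92|h_i||h|$, so $|\Phi''|\leqslant\frac92|h|^2$.

To bound $\Phi'$, bisect $\{1,\dots,m\}$ repeatedly until only single indices remain. This takes $\lceil\log_2m\rceil$ generations. For an interval $J$ that is bisected, let $J^-$ and $J^+$ be its lower and upper halves. Let $h_{J^-}$ be the part of $h$ on $J^-$, and $h_{<J}$ the part below $J$. The set $\{1,\dots,i-1\}$ is the disjoint union of the $J^-$ with $i\in J^+$, so by telescoping
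\[
T(e_i,h_{<i},h_{<i})=\sum_{J:\ i\in J^+}T(e_i,h_{J^-},h_{J^-}+2h_{<J}).
\]
The intervals of one generation are disjoint. By (\ref{block}), their contribution to $\Phi'$ has squared norm at most
\[
\sum_J\tfrac94|h_{J^-}|^2\cdot4|h|^2\leqslant9|h|^4 .
\]
Hence $|\Phi'|\leqslant3\lceil\log_2m\rceil|h|^2$, and $\Phi=3\Phi'+\Phi''$ has the required bound.\hfill$\square$

\medskip\noindent{\bf b). Proving Lemma \ref{local}}

The sums of squares of the stated degrees form a closed cone. It therefore suffices to take a functional $\Lambda$ that is nonnegative on this cone, put $L(f)=\Lambda(|\alpha|^{2k_A}|\beta|^{2k_B}f)$, and prove
\[
L(p)\geqslant-KM,\qquad M=L(|z|^4).
\]
By adding a small Gaussian integral to $\Lambda$ and a small constant to $p$, and passing to the limit afterwards, we may assume that $L(1)>0$ and $p>0$. Normalize $L(1)=1$. The functional $L$ is nonnegative on squares of quadratic polynomials, so it obeys the Cauchy--Schwarz inequality for them.

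\emph{Centering.} Let $z_0=L(z)$ and $h=z-z_0$. Then $|z_0|^2$ and $L(|h|^2)$ are at most $L(|z|^2)\leqslant\sqrt M$. Both $2|z|^2+2|z_0|^2\pm|h|^2$ are SOS, and so is their product. This gives $L(|h|^4)\leqslant16M$, and then $L(|z|^2|h|^2)\leqslant4M$.

\emph{Quadratic maps.} Let $\Phi$ be a homogeneous quadratic map with $|\Phi(x)|\leqslant|x|^2$. Its symmetric bilinear map satisfies $|\Phi(x,y)|\leqslant|x||y|$, by polarization and the parallelogram law. Write $\Phi(h)=\Phi(\alpha,h)+\Phi(\beta,h)-\Phi(z_0,h)$. We apply Lemma \ref{mult} to the first term, multiplied by $|\beta|^{2k_B}$, and to the second, multiplied by $|\alpha|^{2k_A}$. The resulting squares have admissible degrees, so
\begin{equation}\label{phi}
L(|\Phi(h)|^2)\leqslant3\big[2L(|\alpha|^2|h|^2)+2L(|\beta|^2|h|^2)+|z_0|^2L(|h|^2)\big]\leqslant27M .
\end{equation}

\emph{The cubic term.} Expand into homogeneous parts,
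\[
p(z_0+h)=s^2+\ell(h)+q(h)+T(h)+p_4(h),\qquad s>0 .
\]
Nonnegativity at $z_0\pm h$ gives, for every $h\in\R^m$,
\begin{equation}\label{odd}
|\ell(h)+T(h)|\leqslant s^2+q(h)+|h|^4 .
\end{equation}
Taking $|h|^2=s$ shows that $q(h)\geqslant-2s|h|^2$. Hence $H(h)=q(h)+3s|h|^2\geqslant s|h|^2$ is positive definite, say $H(h)=|Rh|^2$.

Since $6T(h)=(\ell+T)(2h)-2(\ell+T)(h)$, inequality (\ref{odd}) gives
\[
|T(h)|\leqslant\tfrac12s^2+H(h)+3|h|^4 .
\]
For a unit vector $e$ take $h=te$ with $t^2=H(e)\geqslant s$. The right side is at most $\frac92t^4$, so $|T(e)|\leqslant\frac92t$. Thus $|T(h)|\leqslant5|h|^2|Rh|$ for all $h$.

Put $\gamma=9\lceil\log_2m\rceil+5$. Lemma \ref{divide} gives $T=\langle Rh,\Phi(h)\rangle$ with $|\Phi(h)|\leqslant5\gamma|h|^2$. From $L(|Rh+\Phi(h)|^2)\geqslant0$ and (\ref{phi}) we get
\[
L(T)\geqslant-\tfrac12L(H)-\tfrac{675}{2}\gamma^2M .
\]

\emph{Conclusion.} We have $L(\ell)=0$, $L(H)\geqslant0$ and $L(p_4(h))\geqslant-L(|h|^4)\geqslant-16M$. Therefore
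\[
L(p)\geqslant s^2-3s\sqrt M-\tfrac{675}{2}\gamma^2M-16M\geqslant-\big(\tfrac94+16+\tfrac{675}{2}\gamma^2\big)M\geqslant-KM,
\]
because $\gamma\geqslant23$.\hfill$\square$

\medskip\noindent{\bf c). Proving Theorem \ref{upper}}

Let $W$ be block positive with $\|W\|\leqslant1$, and put $k_A=d_A-1$ and $k_B=d_B-1$.

Suppose first that $N_A\geqslant20d_A$ and $N_B\geqslant20d_B$. Fix unit vectors $u,v$ and write $a=(a_0,a')$, $b=(b_0,b')$ in orthonormal bases that begin with $u$ and $v$. For $\theta>0$ put
\[
p(\alpha,\beta)=w\big((1,\alpha/\theta),(1,\theta\beta)\big),\qquad\alpha\in\C^{k_A}=\R^{2k_A},\quad\beta\in\C^{k_B}=\R^{2k_B}.
\]
Its quartic part is $p_4=w((0,\alpha),(0,\beta))$, whatever the value of $\theta$. Since $I\pm W\geqslant0$, both $|\alpha|^2|\beta|^2\pm p_4$ are SOS, and so are $|z|^4\pm p_4$. Lemma \ref{local} applies. In its conclusion we may replace $|z|^4$ by $2|\alpha|^4+2|\beta|^4$, as the difference is a square.

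Substitute $\alpha=\theta a'\bar a_0/|a_0|^2$ and $\beta=\theta^{-1}b'\bar b_0/|b_0|^2$. Multiplying each polynomial under a square by $|a_0|^{2k_A+4}|b_0|^{2k_B+4}$ turns it into an element of $\mathcal P_{2k_A+4}\otimes\mathcal P_{2k_B+4}$. For unit $a,b$ let $\xi=1-|\langle u|a\rangle|^2$ and $\eta=1-|\langle v|b\rangle|^2$. We find that
\begin{equation}\label{patch}
\xi^{k_A}(1-\xi)^{k_A+3}\,\eta^{k_B}(1-\eta)^{k_B+3}\Big[w(a,b)+2K\theta^4\frac{\xi^2(1-\eta)}{1-\xi}+2K\theta^{-4}\frac{\eta^2(1-\xi)}{1-\eta}\Big]
\end{equation}
is a sum of squares of such elements.

Multiply (\ref{patch}) by $\chi_A(\xi)^2\chi_B(\eta)^2$, with the polynomials of Lemma \ref{kernel}. The orders become $2\lfloor N_A/2\rfloor$ and $2\lfloor N_B/2\rfloor$. Now average over uniformly random $u$ and $v$, which preserves the closed convex cone of sums of squares. For fixed $a,b$, the variables $\xi,\eta$ are independent with densities $k_A\xi^{k_A-1}$ and $k_B\eta^{k_B-1}$. The average is thus a positive multiple of the mean of the bracket under $\nu_A\times\nu_B$. By Lemma \ref{kernel},
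\[
W+4K\Big[\theta^4\Big(\frac{13d_A}{N_A}\Big)^4+\theta^{-4}\Big(\frac{13d_B}{N_B}\Big)^4\Big]I\in\cW_{N_A,N_B}.
\]
Choosing $\theta$ to make the two terms equal gives
\[
\eps_{N_A,N_B}\leqslant8\cdot13^4\,K\,\frac{d_A^2d_B^2}{N_A^2N_B^2},
\]
which is (\ref{main}).

For the other orders we use the bound of \cite{NOP},
\begin{equation}\label{nop}
\eps_{N,1}\leqslant Cd_A^2/N^2,
\end{equation}
whose proof we recall. We may assume $N\geqslant20d_A$. The function $f=\xi^{k_A}(1-\xi)^{k_A+3}\chi_A(\xi)^2$ is a sum of squares of elements of $\mathcal P_N$, and $w(u,b)$ is a sum of squares of linear forms in $b$. Scale $f$ to have mean one over $u$. By unitary invariance,
\[
\int f\,|u\rangle\langle u|\,du=(1-g)|a\rangle\langle a|+g\,\frac{I}{d_A},\qquad g=\frac{d_A}{d_A-1}\int\xi\,d\nu_A\leqslant2\Big(\frac{13d_A}{N}\Big)^2<\frac67 .
\]
Averaging $f\,w(u,b)$ shows that $(1-g)W+g\,I\otimes\Tr_AW/d_A\in\cW_{N,1}$. Since $\Tr_AW/d_A\leqslant I$, we get $\eps_{N,1}\leqslant g/(1-g)$, which proves (\ref{nop}).

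If $N_B<20d_B$, then (\ref{main}) follows from $\eps_{N_A,N_B}\leqslant\eps_{N_A,1}$ and (\ref{nop}). The case $N_A<20d_A$ is symmetric.\hfill$\square$

\section*{Appendix C}
\setcounter{equation}{0}\renewcommand{\theequation}{C-\arabic{equation}}

\noindent{\bf a). The system of equations}

We use the following theorem \cite{Grigoriev,Schoenebeck}. For each sufficiently large integer $r$ there is $\delta\in(0,1/2)$ with this property. Choose $rn$ equations $x_ix_jx_l=\sigma$ independently, with uniformly random distinct indices and signs, and let $n_1=\lfloor\delta n\rfloor$. With probability tending to one there is a linear functional $L$ on the functions of degree at most $2n_1$ on $\{\pm1\}^n$ such that
\begin{equation}\label{xor}
L(1)=1,\qquad L(f^2)\geqslant0\ \text{ if }\deg f\leqslant n_1,\qquad L(x_ix_jx_l)=\sigma\ \text{ for each equation.}
\end{equation}

Fix such an $r\geqslant18$. By Hoeffding's inequality and a union bound, with probability tending to one every $x$ violates at least $rn/3$ equations. Delete all equations that contain a variable occurring more than $D_0=200r$ times. A variable of a given equation occurs on average in at most $3r$ others, so by Markov's inequality the expected fraction deleted is at most $9r/D_0$. With probability at least $1/2$ the fraction deleted is thus below $1/6$. For large $n$ this yields a system $\mathcal S$ with the properties stated in section 4 and a functional satisfying (\ref{xor}). Below we enlarge $n_0$ whenever necessary.

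\medskip\noindent{\bf b). Two estimates}

Put $\tau=32^{1/\delta}$ and $\kappa=(\ln2)/\tau<1$.

\begin{lemma}\label{cube}
Let $G(t,x)=\sum_jt^jG_j(x)$ be a finite sum, where $G_j$ is a real vector valued function of degree at most $j$ on $\{\pm1\}^n$. Suppose that $|G(t,x)|\leqslant2e^{\kappa n|t|}$ for all $t\in\C$ and all $x$, and that $f=|G(1,\cdot)|^2$ has degree at most $2n_1$. Then $L(f)\geqslant-32\cdot4^{-n}$.
\end{lemma}

\begin{proof}
Cauchy's estimate on $|t|=\tau$ gives $|G_j|\leqslant2\cdot2^n\tau^{-j}$, so $|\sum_{j>n_1}G_j|\leqslant4\cdot16^{-n}$. Also $|G(1,x)|\leqslant2\cdot2^n$. Hence $f=|\sum_{j\leqslant n_1}G_j|^2+f_1$, where $|f_1|\leqslant32\cdot8^{-n}$ and $\deg f_1\leqslant2n_1$.

A multilinear monomial of degree at most $2n_1$ is a product $m_1m_2$ of two monomials of degree at most $n_1$. From $L((m_1\pm m_2)^2)\geqslant0$ we get $|L(m_1m_2)|\leqslant1$. The function $f_1$ has at most $2^n$ coefficients, each bounded by $\max|f_1|$, so $|L(f_1)|\leqslant32\cdot4^{-n}$.
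\end{proof}

The second estimate is a classical bound of Bernstein type. Let $\lambda>0$ and let $F(t)$ be a vector or matrix valued polynomial with $\|F(t)\|^2\leqslant(\lambda^2+t^2)(1+t^2)^{N-1}$ for real $t$. Then
\begin{equation}\label{growth}
\|F(t)\|\leqslant(\lambda+|t|)(1+|t|)^{N-1}\qquad(t\in\C).
\end{equation}
Indeed $\deg F\leqslant N$, so $F(t)/[(\lambda\mp it)(1\mp it)^{N-1}]$ is bounded and holomorphic in the upper, respectively lower, half plane. Its norm is at most one on the real axis, and the maximum principle applies.

In what follows $\hat x=x/\sqrt n$ and $S_\lambda=\operatorname{diag}(\lambda,1,\dots,1)$.

\medskip\noindent{\bf c). Proving Theorem \ref{two}}

We may take $d_A=d_B=n+1$. Applying $|X+Y|^2\leqslant2|X|^2+2|Y|^2$ to each factor in (\ref{exA}) bounds $W_1$ by a diagonal operator and gives $\|W_1\|\leqslant8+2D_0$.

For $a=(1,z/\sqrt n)$ and $b=(1,z'/\sqrt n)$ with $z,z'\in\C^n$,
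\[
n^2w_1=\sum_it_i+\sum_{\mathcal S}|z_iz'_j-\sigma z_l|^2,\qquad t_i=\sum_{s=\pm1}|1+sz_i|^2|1-sz'_i|^2 .
\]
Choose signs $s_i$ with $\operatorname{Re}(s_iz_i)\geqslant0$. If $t_i\leqslant1/25$, the term $s=s_i$ gives $|z'_i-s_i|\leqslant1/5$, and the other term then gives $|z_i-s_i|\leqslant1/5$. So each equation violated by these signs satisfies
\[
t_i+t_j+t_l+|z_iz'_j-\sigma z_l|^2\geqslant1/25 .
\]
At least $n$ equations are violated, and summing over them yields $w_1\geqslant1/(25D_0n)$. By homogeneity and continuity,
\[
W_0=\frac{1}{8+2D_0}\Big(W_1-\frac{|00\rangle\langle00|}{25D_0n}\Big)
\]
is block positive, and $\|W_0\|\leqslant1$.

On the cube, $f_0(x)=w_0((1,\hat x),(1,\hat x))$ has degree at most three. There all $t_i$ vanish and $(x_ix_j-\sigma x_l)^2=2-2\sigma x_ix_jx_l$. By (\ref{xor}), $L(f_0)=-c_0/n$ for an absolute constant $0<c_0<1$.

Put $\lambda=\kappa n/(3N_A)$ and $\mu=\kappa n/(3N_B)$, both at most one. The operator $W=(S_\lambda\otimes S_\mu)W_0(S_\lambda\otimes S_\mu)$ is block positive with norm at most one. Let $\eta=c_0/(8n)$ and suppose that $W+\eta\lambda^2\mu^2I\in\cW_{N_A,N_B}$. Then some vector $F$ of real polynomials satisfies
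\begin{equation}\label{cert}
|F(a,b)|^2=|a|^{2N_A-2}|b|^{2N_B-2}\big(w(a,b)+\eta\lambda^2\mu^2|a|^2|b|^2\big).
\end{equation}
For $a=(1,t\hat x)$ and $b=(1,s\hat x)$ with real $t,s$, the last factor is at most $2(\lambda^2+t^2)(\mu^2+s^2)$. Apply (\ref{growth}) first in $t$ and then in $s$. The polynomial
\[
G(t,x)=(\lambda\mu)^{-1}F\big((1,t\lambda\hat x),(1,t\mu\hat x)\big)
\]
then satisfies, for complex $t$ and large $n$,
\[
|G(t,x)|\leqslant\sqrt2\,e^{(2+\lambda N_A+\mu N_B)|t|}\leqslant2e^{\kappa n|t|}.
\]
Its coefficient of $t^j$ has degree at most $j$ in $x$. By (\ref{cert}),
\[
|G(1,x)|^2=\Gamma\big[f_0(x)+\eta(1+\lambda^2)(1+\mu^2)\big],\qquad\Gamma=(1+\lambda^2)^{N_A-1}(1+\mu^2)^{N_B-1}\geqslant1 .
\]
So $L(|G(1,\cdot)|^2)\leqslant-c_0/(2n)$, which contradicts Lemma \ref{cube} for large $n$. Hence $\eps_{N_A,N_B}\geqslant\eta\lambda^2\mu^2=c\,n^3/(N_AN_B)^2$.\hfill$\square$

\medskip\noindent{\bf d). Proving Theorem \ref{one}}

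We may take $d_A=n+1$ and $d_B=2^n$. Set $\zeta=\kappa/3$ in (\ref{exB}). As before, $\|W_1\|\leqslant4+D_0$.

For $a=(1,z/\sqrt n)$ and signs with $\operatorname{Re}(s_iz_i)\geqslant0$,
\[
\langle a|W_1|a\rangle\geqslant\frac1n\Big(\sum_iQ_i^{s_i}+\sum_eR_e\Big).
\]
Let $e=(i,j,l,\sigma)$ be violated by these signs. On its three qubits, the common kernel of $Q_i^{s_i},Q_j^{s_j},Q_l^{s_l}$ is spanned by one product vector. The inner product of that vector with $|111\rangle-\sigma\zeta^3|000\rangle$ is $\zeta^3(s_is_js_l-\sigma)\neq0$. There are finitely many sign patterns, so
\[
Q_i^{s_i}+Q_j^{s_j}+Q_l^{s_l}+R_e\geqslant c_1I
\]
with an absolute constant $0<c_1<1$. Summing over the violated equations gives $\langle a|W_1|a\rangle\geqslant(c_1/D_0)I$. Thus
\[
W_0=\frac1{4+D_0}\Big(W_1-\frac{c_1}{D_0}|0\rangle\langle0|\otimes I\Big)
\]
is block positive with norm at most one.

Let $b(t,x)=\bigotimes_i(|0\rangle+t\zeta x_i|1\rangle)$ and $f_0(x)=(1+\zeta^2)^{-n}w_0((1,\hat x),b(1,x))$. On the cube the first sum in (\ref{exB}) annihilates $b(1,x)$, and $R_e$ contributes a constant multiple of $(x_ix_jx_l-\sigma)^2$. So $f_0$ has degree at most three and $L(f_0)=-c_2$ for an absolute constant $0<c_2<1$.

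Put $\lambda=\kappa n/(3N)$, $\eta=c_2/4$ and $W=(S_\lambda\otimes I)W_0(S_\lambda\otimes I)$. Suppose that $W+\eta\lambda^2I\in\cW_{N,1}$. For real $b$ the certificate reads
\[
|F(a)b|^2=|a|^{2N-2}\big(w(a,b)+\eta\lambda^2|a|^2|b|^2\big),
\]
with a real matrix polynomial $F$. Hence $\|F(1,t\hat x)\|^2\leqslant2(\lambda^2+t^2)(1+t^2)^{N-1}$ for real $t$. By (\ref{growth}) and $|b(t,x)|\leqslant e^{\zeta n|t|}$, the polynomial $G(t,x)=\lambda^{-1}F(1,t\lambda\hat x)\,b(t,x)$ satisfies, for large $n$,
\[
|G(t,x)|\leqslant\sqrt2\,e^{(1+\lambda N+\zeta n)|t|}\leqslant2e^{\kappa n|t|}.
\]
Its coefficient of $t^j$ has degree at most $j$ in $x$, and
\[
|G(1,x)|^2=(1+\lambda^2)^{N-1}(1+\zeta^2)^n\big[f_0(x)+\eta(1+\lambda^2)\big].
\]
So $L(|G(1,\cdot)|^2)\leqslant-c_2/2$, which contradicts Lemma \ref{cube} for large $n$. Hence $\eps_{N,1}\geqslant\eta\lambda^2=c\,n^2/N^2$.

It remains to deduce (\ref{sharp}). The upper bound follows from (\ref{nop}), (\ref{equiv}) and $\eps_{N,1}\leqslant1$. For the lower bound take $n=\min\{d_A-1,N\}$. If $n\geqslant n_0$, use the bound just proved. If $n<n_0$, then $\min\{1,d_A^2/N^2\}\leqslant n_0^2/N^2$, and it suffices to embed the bound $\Delta_{N,1}\geqslant c/N^2$ for $2\times4$ systems \cite[Theorem 1]{ZB}.\hfill$\square$

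\end{document}
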